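# Maximal Independent Set Needs Nearly Quadratic Space Even in Random Order Streams

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of finding a maximal independent set (MIS) of an $n$-vertex graph in one pass over its edges. For adversarial edge orders, this is known to need $\Omega(n^2)$ space. The known hard instances give away their hidden structure after a short prefix of a **random order stream**. In such streams, the closely related 2-ruling set problem can even be solved in $\widetilde O(n)$ space.

We prove that MIS remains hard: every single-pass random order algorithm needs $\Omega(n^2/\log^2 n)$ bits. On graphs of maximum degree $\Delta$, the bound is $\Omega(n\Delta/\log^2\Delta)$. Storing the whole graph is therefore optimal up to polylogarithmic factors.

The proof goes through **robust communication complexity**. It also shows that when a fair coin assigns each edge to Alice or Bob, the one-way communication complexity of MIS is $n^{2-o(1)}$. We build on an idea that Assadi and Sundaresan [STOC 2023] developed for gap cycle counting: hide logarithmically many small gadgets behind random permutations, so that many of them survive the random partition.

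## 1 Introduction

A graph streaming algorithm reads the edges of an $n$-vertex graph one at a time and must produce its answer from a small memory. The usual target is *semi-streaming* space, that is, $\widetilde O(n)$ bits [FKM+05]. Many basic problems cannot be solved within this budget when an adversary orders the edges. It is then natural to ask whether the difficulty comes from the graph or only from the order. The *random order* model separates the two: the graph is arbitrary, and its edges arrive in a uniformly random permutation.

Random order can help a great deal. In one semi-streaming pass, maximum matching has no approximation better than $1/2$ in adversarial order [AJX26], but has a $(1-\epsilon)$-approximation in random order [FHM26]. Exact minimum cut needs $\Omega(n^2)$ space in adversarial order [Zel11], but only $\widetilde O(n)$ space on simple graphs in random order [DGL+25].

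This paper is about **maximal independent sets**. In adversarial order, their complexity is well understood. One pass requires $\Omega(n^2)$ space [ACK19, CDK19], and the number of passes needed with semi-streaming space is $\Theta(\log\log n)$ [ACG+15, AKNS24].

In random order, the closest result concerns *2-ruling sets*, which are independent sets within distance two of every vertex. Assadi and Dudeja [AD21] find one in a single semi-streaming pass. An MIS is the same object with distance one in place of two. This leaves the following question.

> *Can a maximal independent set be found in one pass over a random order stream using semi-streaming space, or at least $n^{2-\Omega(1)}$ space?*

To our knowledge, no superlinear lower bound was known for algorithms with constant error probability. We answer the question in the negative.

### 1.1 Maximal Independent Set under a Random Partition

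The adversarial lower bound of [ACK19] takes two copies of a random graph and joins them by a biclique that omits a few special vertices. Any MIS then reveals whether two special vertices are adjacent. The biclique arrives last, when that bit has been forgotten. In random order, the first $O(n\log n)$ edges already show which vertices the biclique omits, and the algorithm can simply wait for the relevant edge.

A random order lower bound must keep such information hidden from a random sample of the edges. The robust communication model of Chakrabarti, Cormode, and McGregor [CCM08] captures this requirement.

**Problem 1 (Robust MIS).** Fix $\tau\in(0,1)$. Each edge of a graph $G$ goes independently to Alice with probability $\tau$, and to Bob otherwise. Alice sends one message to Bob, who must output an MIS of $G$.

> **Result 1.** For every constant $\tau\in(0,1)$, and in particular for $\tau=1/2$, solving Robust MIS with probability at least $1/4$ requires $n^{2-O(1/\log\log n)}$ bits of communication.

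### 1.2 Random Order Streaming Lower Bounds for MIS

For a streaming lower bound we are free to choose $\tau$. Taking $\tau=\Theta(1/\log n)$ gives a sharper bound.

> **Result 2.** Any single-pass algorithm that outputs an MIS with probability at least $1/4$ on random order streams uses $\Omega(n^2/\log^2 n)$ bits. On graphs of maximum degree $\Delta$, where $\Delta<n$ exceeds an absolute constant, it uses $\Omega(n\Delta/\log^2\Delta)$ bits.

The whole graph fits in $O(\min\{n^2,\,n\Delta\log n\})$ bits, so Result 2 is tight up to polylogarithmic factors. Together with [AD21], it shows that in random order, relaxing the domination distance from one to two lowers the space from nearly quadratic to nearly linear.

### 1.3 Our Techniques

Our starting point is the robust lower bound of Assadi and Sundaresan [AS23] for noisy gap cycle counting. A random partition ruins any single gadget with constant probability. They therefore make the answer depend on $\Theta(\log n)$ gadgets, each behind its own random permutation. With high probability many gadgets survive, and Alice cannot tell which of her bits they use. The combined hardness outweighs the polynomially many places where the players could try to solve the problem.

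We use the same plan. Carrying it over to MIS takes three steps.

**Forcing all the gadgets into the output.** The gadgets of [AS23] lie along a path. An MIS algorithm need not follow a path, since it can choose vertices in any order. We instead use two complete multipartite graphs whose parts are hidden and have size $r=O(\log n)$. Choosing a vertex excludes everything on its side except its $r-1$ hidden partners.

Between the two sides we place random edges, arranged so that any two parts share $r$ disjoint potential edges, called *slots*. Every MIS selects a part on each side and reveals all $r$ slots between them. The exclusion by dense edges is a relative of the biclique of [ACK19], and the hidden parts resemble hidden matchings and hypermatchings [BJK04, VY11].

**Keeping the permutations hidden.** In a surviving gadget of [AS23], the edges that locate the relevant bit belong to Bob. Here the permutations are encoded by dense graphs, and Alice always sees a sample of them. We show by a switching argument that her sample still leaves every part spread over many possibilities.

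**Handling Bob's choice.** Bob may pick any pair of parts after reading the message. Moreover, for $\tau=\Theta(1/\log n)$, a typical pair has only $O(1)$ of Alice's edges, so the XOR of its slots has constant bias. We thus replace the KKL-based XOR bound of [AS23] by a density-restoring decomposition [GLM+16, GPW17, CDGS18]. This charges Alice's message to a small set of slots and controls all the other slots simultaneously. Since Alice does not know the parts, no pair of parts has many charged slots.

## 2 Preliminaries

**Notation.** We write $[m]=\{1,\dots,m\}$, and $\log$ is base two. We use the following form of the Chernoff bound. If $X$ is a sum of independent indicators and $\mathbb E[X]\ge\mu$, then for $0\le\epsilon\le1$,
$$\Pr[X\le(1-\epsilon)\mu]\le e^{-\epsilon^2\mu/2}.$$

### 2.1 Robust Communication Complexity

Protocols may use public randomness, and their messages have a fixed length. Success probabilities are over the partition and the public randomness. Streaming algorithms have free access to random bits and compute their output from their final memory state and those bits.

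**Proposition 2.1** (cf. [CCM08]). *An $s$-bit random order streaming algorithm for MIS gives an $s$-bit protocol for Robust MIS with the same success probability, for every $\tau$.*

*Proof.* Alice runs the algorithm on a random permutation of her edges and sends its memory. Bob continues on a random permutation of his edges.

To see that the combined order is uniform, give every edge an independent uniform time in $[0,1]$. Assigning to Alice the edges with time below $\tau$, and sorting by time, produces the same joint distribution of partition and order. ∎

### 2.2 Dense Cells

The next lemma is a version of the density-restoring partition [GLM+16, GPW17, CDGS18] for biased bits. We include its proof.

**Lemma 2.2.** *Let $U\in\{0,1\}^\Lambda$ have independent coordinates, each equal to one with probability $p\in(0,1/2]$. Let $\pi$ be a function on $\{0,1\}^\Lambda$ with at most $2^s$ values. Then $\{0,1\}^\Lambda$ can be partitioned into **cells** and a **leftover** set of probability at most $1/20$ so that the following holds.*

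*On each cell $C$, the function $\pi$ is constant, and there is a set $J(C)\subseteq\Lambda$ such that:*

1. *$|J(C)|\le 2(s+3)/p$;*
2. *for all $S\subseteq\Lambda\setminus J(C)$ and $b\in\{0,1\}^S$, we have $\Pr[U_S=b\mid U\in C]\le e^{-p|S|/2}$.*

*Proof.* Process each preimage of $\pi$ separately, and let $R$ be what remains of it. While $\Pr[U\in R]>2^{-s}/20$, choose a largest set $J$ for which some $a\in\{0,1\}^J$ satisfies
$$\Pr[U_J=a\mid U\in R]\ \ge\ e^{p|J|/2}\,\Pr[U_J=a]. \tag{1}$$
The empty set qualifies, so $J$ exists. Make $C=R\cap\{U_J=a\}$ a cell with $J(C)=J$, and remove it from $R$. When this process stops for all preimages, the total remaining probability is at most $1/20$.

The left side of (1) is at most $\Pr[U_J=a]/\Pr[U\in R]$. Hence $e^{p|J|/2}\le20\cdot2^s$, which gives item 1.

For item 2, let $S$ be nonempty and disjoint from $J$. By maximality, (1) fails for $J\cup S$ with the value $(a,b)$. Dividing that failed inequality by (1) gives
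$$\Pr[U_S=b\mid U\in C]\le e^{p|S|/2}\Pr[U_S=b]\le e^{p|S|/2}(1-p)^{|S|}\le e^{-p|S|/2}. \qquad ∎$$

## 3 A Robust Lower Bound for Maximal Independent Set

The construction has integer parameters $w$ and $k$, along with the partition probability $\tau$. Throughout, we set
$$r=4k,\qquad \eta=w^{-3/k},\qquad q=\eta/16,\qquad \beta=(1-\tau)^{2r}.$$
We call $(w,k,\tau)$ **admissible** if
$$w\ge1000,\qquad \eta\tau k\ge32,\qquad \beta w\ge30\,r\ln w. \tag{2}$$
The second condition makes Alice's edges frequent enough to matter. The third makes her sample sparse enough to hide the parts.

Both of our results follow from the next theorem.

**Theorem 1.** *Let $(w,k,\tau)$ be admissible and let $t\ge1$. Suppose an $s$-bit protocol solves Robust MIS with probability at least $1/4$ on every graph with $2rwt$ vertices and maximum degree at most $2rw$. Then*
$$s+3>\frac{t\,\eta\,\beta^2w^2}{1000}.$$

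We first construct the hard graphs. We then reduce to an intermediate problem, whose lower bound is proved in Section 4.

### 3.1 Building Blocks

**Definition 3.1 (Side).** Let $\sigma=(\sigma_1,\dots,\sigma_r)$ be a tuple of permutations of $[w]$. The graph $\mathsf{Side}(\sigma)$ has vertex set $[r]\times[w]$, and $\{i\}\times[w]$ is its $i$-th **layer**. Its $j$-th **part** is
$$P_j(\sigma)=\{(i,\sigma_i(j)):i\in[r]\}.$$
Two vertices are adjacent exactly when they lie in different parts.

**Definition 3.2 (Block).** A **block** consists of disjoint graphs $A=\mathsf{Side}(\sigma)$ and $B=\mathsf{Side}(\rho)$, together with some edges between them.

A **slot** $(i,a,b)$ is the pair formed by vertex $(i,a)$ of $A$ and vertex $(i,b)$ of $B$. Every edge between $A$ and $B$ must be a slot.

A **location** is a pair $(j,j')\in[w]^2$. Its slots are $(i,\sigma_i(j),\rho_i(j'))$ for $i\in[r]$.

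Call a block **degenerate** if some vertex in the first layer of one side is adjacent to the entire first layer of the other side.

**Observation 3.3.** *Let $I$ be an MIS of a block that is not degenerate. There is a unique location $(j,j')$ such that $I\cap A\subseteq P_j(\sigma)$ and $I\cap B\subseteq P_{j'}(\rho)$. A slot of this location is a non-edge if and only if both its endpoints belong to $I$.*

*Proof.* On each side, an independent set lies within a single part. In particular, it contains at most one vertex from each layer of that side.

If $I\cap B$ were empty, the first layer of $B$ would be dominated by a single vertex from the first layer of $A$. The block would then be degenerate. The same holds with the sides exchanged, so $I$ meets both sides and determines the location.

Within $P_j(\sigma)\cup P_{j'}(\rho)$, the only possible edges are the $r$ slots of the location, and these are vertex-disjoint. If a slot is an edge, its endpoints cannot both be in $I$. If it is a non-edge, neither endpoint has a neighbor in $I$, so maximality puts both in $I$. ∎

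### 3.2 A Hard Distribution for MIS

> **The distribution $\mathcal D$.** The graph is a disjoint union of $t$ independent blocks. In each block:
>
> 1. Choose all $2r$ permutations independently and uniformly.
> 2. Make each of the $rw^2$ slots an edge independently with probability $q$.

These graphs have $2rwt$ vertices and maximum degree at most $2rw$. We write $\Sigma$ for the collection of all their permutations.

### 3.3 The Hidden Slots Problem

**Problem 2 (Hidden Slots).** A graph is drawn from $\mathcal D$, and its edges are partitioned as in Problem 1. Bob also receives $\Sigma$ and an independent uniform index $c\in[t]$. After one message from Alice, he must name a location in block $c$ and state correctly which of its $r$ slots are edges.

**Lemma 3.4.** *An $s$-bit protocol that solves Robust MIS on $\mathcal D$ with probability $\psi$ gives a deterministic $s$-bit protocol for Hidden Slots with success probability at least $\psi-1/w$.*

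*Proof.* An MIS of the whole graph restricts to an MIS of block $c$. This block is degenerate with probability at most $2wq^w\le1/w$. Otherwise, Observation 3.3 lets Bob read off a correct answer using $\Sigma$. By averaging, the public randomness can be fixed without lowering the success probability. ∎

### 3.4 Proof of Theorem 1

The main step is the following lemma.

**Lemma 3.5.** *Let $(w,k,\tau)$ be admissible, and suppose $s+3\le t\eta\beta^2w^2/1000$. Every deterministic $s$-bit protocol for Hidden Slots succeeds with probability at most*
$$\frac1{10}+e^{-2}+\frac4w.$$

*Proof of Theorem 1.* If the claimed bound on $s$ failed, Lemmas 3.4 and 3.5 would give $\frac14\le\frac1{10}+e^{-2}+\frac5w$. For $w\ge1000$, the right side is less than $0.241$, a contradiction. ∎

## 4 A Lower Bound for Hidden Slots

This section proves Lemma 3.5. We first describe the players' inputs and show that Alice's sample leaves the parts hidden. We then show that every location keeps many slots about which Bob is uncertain.

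### 4.1 Input Partitioning

We use three sets of edges:

- $F$: Alice's edges inside the sides;
- $U$: Alice's edges among the slots;
- $Z$: Bob's edges among the slots.

Alice's input is $F\cup U$, and Bob's edges are determined by $(\Sigma,F,Z)$. We strengthen both players. The message may be any function of $(F,Z,U)$, and Bob's answer may be any function of $(c,\Sigma,F,Z)$ and the message.

For a given side, call a tuple $\sigma$ **consistent** with $F$ if no edge of $F$ lies within one of its parts.

**Observation 4.1.**

1. *$(\Sigma,F)$ is independent of $(Z,U)$.*
2. *Given $Z$, each slot outside $Z$ belongs to $U$ independently with probability $p=q\tau/(1-q+q\tau)$. Moreover, $p\le1/2$ and $pk\ge2$.*
3. *Given $F$, the tuples of the $2t$ sides are independent, and each is uniform over the tuples consistent with $F$.*

*Proof.* Item 1 holds because the slots are generated and partitioned independently of the sides.

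A slot is in $U$ with probability $q\tau$ and is a non-edge with probability $1-q$. This gives the formula for $p$, and $q\tau\le p\le q\le1/2$. By (2), $pk\ge\eta\tau k/16\ge2$.

For item 3, the number of edges in $\mathsf{Side}(\sigma)$ does not depend on $\sigma$. A given sample therefore has the same probability under every consistent tuple, and probability zero under every other tuple. Different sides are generated and sampled independently. ∎

### 4.2 The Parts Stay Hidden

Fix one side. We show that vertices can be exchanged between its parts in many ways without contradicting $F$.

**Definition 4.2 (Flexible tuples).** Let $v$ be a vertex in layer $i$, and let $T$ contain one vertex from each other layer. For $\ell\in[w]$, write $u_\ell=(i,\sigma_i(\ell))$. The index $\ell$ is **free** for $(v,T)$ if $u_\ell\ne v$ and:

- $u_\ell$ has no $F$-edge to $T$;
- $v$ has no $F$-edge to $P_\ell(\sigma)\setminus\{u_\ell\}$.

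A consistent tuple $\sigma$ is **flexible** if every such pair $(v,T)$ has at least $\beta w/2$ free indices.

**Lemma 4.3.** *The tuple of a given side is flexible with probability at least $1-1/w$.*

*Proof.* Fix $\sigma$, $v$, and $T$, so that only $F$ is random. For each of the $w-1$ indices with $u_\ell\ne v$, being free requires $2(r-1)$ specified pairs to be absent from $F$. This has probability at least $\beta$.

The pairs for different indices are disjoint. Indeed, pairs of the first kind have distinct endpoints $u_\ell\ne v$ in layer $i$. Pairs of the second kind join $v$ to distinct parts. The $w-1$ events are thus independent.

Apply the Chernoff bound with $\mu=5\beta w/6$ and $\epsilon=2/5$. The probability of fewer than $\beta w/2$ free indices is at most $e^{-\beta w/15}$, which is at most $w^{-2r}$ by (2).

Condition (2) also implies $r\le w$, so there are $rw^r\le w^{r+1}$ choices of $(v,T)$. A union bound finishes the proof. ∎

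**Lemma 4.4.** *Fix $F$, an index $j\in[w]$, a set $S\subseteq[r]$, and values $a_i\in[w]$ for $i\in S$. Then*
$$\Pr\big[\sigma\text{ is flexible and }\sigma_i(j)=a_i\text{ for all }i\in S\ \big|\ F\big]\le\Big(\frac4{\beta w}\Big)^{|S|}.$$

*Proof.* Let $\mathcal C$ be the set of consistent tuples, and let $\mathcal B\subseteq\mathcal C$ be those satisfying the event. By Observation 4.1, the probability is $|\mathcal B|/|\mathcal C|$.

Starting from $\sigma\in\mathcal B$, process the layers $i\in S$ in increasing order. At layer $i$, write the current $j$-th part as $T\cup\{v\}$, where $v=(i,a_i)$. Choose an index $\ell_i$ that is free for $(v,T)$ with respect to the original tuple and has not been chosen earlier. Then exchange $\sigma_i(j)$ and $\sigma_i(\ell_i)$.

There are at least $\beta w/2-r\ge\beta w/4$ choices at each step. We have $\ell_i\ne j$, and part $\ell_i$ is unchanged before this step. The two conditions of Definition 4.2 therefore ensure that neither affected part contains an $F$-edge afterward. So the process ends at some $\sigma'\in\mathcal C$.

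The tuple $\sigma'$ determines both the choices and the starting tuple. For each $i\in S$, the index $\ell_i$ is the preimage of $a_i$ under $\sigma'_i$, and undoing the exchange recovers $\sigma_i$. Consequently,
$$|\mathcal B|\cdot(\beta w/4)^{|S|}\le|\mathcal C|. \qquad ∎$$

### 4.3 Surviving Slots

Fix a protocol as in Lemma 3.5. For each value of $(F,Z)$, apply Lemma 2.2 to the message as a function of $U$. Here $\Lambda$ is the set of slots outside $Z$, across all blocks.

Let $C$ be the cell containing $U$, and let $J=J(C)$. If $U$ is in the leftover set, put $C=\bot$ and $J=\varnothing$. Both $C$ and $J$ are functions of $(F,Z,U)$.

**Definition 4.5 (Surviving slots).** A slot **survives** if it belongs to neither $Z$ nor $J$.

**Lemma 4.6.** *With probability at least $9/10-4/w$, we have $C\ne\bot$ and every location in block $c$ has at least $2k$ surviving slots.*

*Proof.* A location has $4k$ slots. It suffices that $C\ne\bot$ and that each location has fewer than $k$ slots in $Z$ and fewer than $k$ slots in $J$. The event $C=\bot$ has probability at most $1/20$.

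*Slots in $Z$.* Given $\Sigma$, the slots of a location belong to $Z$ independently, each with probability at most $q$. The probability that some location in block $c$ has at least $k$ such slots is at most
$$w^2\binom rk q^k\le w^2(16q)^k=w^2\eta^k=\frac1w.$$

*Slots in $J$.* Let $J_i$ be the set of slots of $J$ in layer $i$ of block $c$, and set
$$L=\frac{40(s+3)}{pt}.$$
The index $c$ is uniform and independent of $J$. By Lemma 2.2 and Markov's inequality, $\sum_i|J_i|>L$ has probability at most $1/20$. The assumption on $s$, together with $pk\ge2$, gives
$$\frac{16eL}{k\beta^2w^2}\le\frac{16e\,\eta}{25\,pk}\le\eta. \tag{3}$$

Condition on any value of $(c,F,Z,U)$ with $\sum_i|J_i|\le L$. This fixes the sets $J_i$. By Observation 4.1, the tuples $\sigma$ and $\rho$ of block $c$ are still independent, and each has its distribution given $F$.

Fix a location $(j,j')$. If at least $k$ of its slots lie in $J$, then there are a set $S$ of $k$ layers and slots $(i,a_i,b_i)\in J_i$, for $i\in S$, with $\sigma_i(j)=a_i$ and $\rho_i(j')=b_i$. Apply Lemma 4.4 to both sides and take a union bound. The probability that this occurs and both tuples are flexible is at most
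$$\Big(\frac4{\beta w}\Big)^{2k}\sum_{|S|=k}\ \prod_{i\in S}|J_i|
\ \le\ \Big(\frac{16}{\beta^2w^2}\Big)^k\frac{L^k}{k!}
\ \le\ \Big(\frac{16eL}{k\beta^2w^2}\Big)^k
\ \le\ \eta^k=w^{-3}.$$
The last inequality is (3). Summing over the $w^2$ locations gives $1/w$.

Finally, remove the conditioning. By Lemma 4.3, the probability that $\sigma$ or $\rho$ is not flexible is at most $2/w$. The failure probabilities add up to at most
$$\frac1{20}+\frac1w+\frac1{20}+\frac1w+\frac2w=\frac1{10}+\frac4w. \qquad ∎$$

### 4.4 The Lower Bound

*Proof of Lemma 3.5.* The event in Lemma 4.6 is determined by $(c,\Sigma,F,Z,C)$. Condition on any value of these variables for which the event holds.

The message is constant on $C$, so Bob's answer is now fixed. It consists of a location and a claimed value for each of its slots. Let $S$ be the set of surviving slots of this location, so $|S|\ge2k$. A slot in $S$ is an edge exactly when it belongs to $U$. Bob is therefore correct only if $U_S$ equals one particular string.

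Given $(F,Z)$, the set $U$ is independent of $(c,\Sigma)$. Under our conditioning, $U$ thus has the product distribution of Observation 4.1, conditioned only on $U\in C$. Since $S$ avoids $J(C)$, Lemma 2.2 bounds Bob's success probability by
$$e^{-p|S|/2}\le e^{-pk}\le e^{-2}.$$
Adding the failure probability from Lemma 4.6 proves the lemma. ∎

## 5 Implications to Random Order Streaming Algorithms

It remains to choose the parameters. Let $\Delta<n$ be sufficiently large. In each application, $k=O(\log w)$ is a function of $w$, and we take the largest $w$ with $2rw\le\Delta$. For both choices of $k$ below, this gives $2rw\ge\Delta/4$.

Set $t=\lfloor n/(2rw)\rfloor\ge n/(2\Delta)$, and add isolated vertices to reach $n$ vertices. The resulting graphs have maximum degree at most $\Delta$, and
$$tw^2\ge\frac{n\Delta}{128r^2}=\Omega\Big(\frac{n\Delta}{\log^2\Delta}\Big). \tag{4}$$

### 5.1 Random Order Streams

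**Corollary 5.1.** *There is a constant $\Delta_0$ such that the following holds for all $\Delta_0\le\Delta<n$. Any single-pass random order algorithm that finds an MIS with probability at least $1/4$ on every $n$-vertex graph of maximum degree at most $\Delta$ uses $\Omega(n\Delta/\log^2\Delta)$ bits.*

*Proof.* Take $k=\lceil3\log w\rceil$ and $\tau=64/k$. Then $\eta\ge1/2$, so $\eta\tau k\ge32$.

For large $w$ we have $\tau\le1/2$, and hence $\beta\ge e^{-4\tau r}=e^{-1024}$. Since $\beta$ is bounded below by a constant, (2) holds for all sufficiently large $w$.

Proposition 2.1 and Theorem 1 now give a lower bound of $\Omega(tw^2)$ bits, and (4) completes the proof. ∎

Taking $\Delta=n-1$ gives the bound $\Omega(n^2/\log^2n)$ and proves Result 2.

### 5.2 Constant Partition Probabilities

**Corollary 5.2.** *Fix $\tau\in(0,1)$. For sufficiently large $\Delta<n$, solving Robust MIS with probability at least $1/4$ on graphs of maximum degree at most $\Delta$ requires $n\cdot\Delta^{1-O(1/\log\log\Delta)}$ bits. The constants may depend on $\tau$.*

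*Proof.* Take $k=\lceil6\ln w/\ln\ln w\rceil$. Then $\eta\ge(\ln w)^{-1/2}$, so $\eta\tau k$ tends to infinity with $w$. Also,
$$\beta=(1-\tau)^{8k}=w^{-O(1/\log\log w)}.$$
Thus (2) holds for all sufficiently large $w$, and the bound follows from Theorem 1 and (4). ∎

Taking $\Delta=n-1$ proves Result 1.

**Remark 5.3 (Knowing the stream length).** Corollary 5.1 also applies to algorithms that are told the number of edges in advance. Section 4 allows Alice to see $Z$, and the number of edges inside the sides is fixed. She can therefore compute the total and send it to Bob with $O(\log n)$ extra bits.

**Remark 5.4 (What remains open).** A factor of $\log^2n$ separates our streaming bound from the trivial $O(n^2)$ upper bound. Our construction is also specific to one pass. With two passes, an algorithm can first learn one part on each side of a block and then read the slots between them. We do not know whether the $\Omega(\log\log n)$ pass lower bound of [AKNS24] holds in random order.
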